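\documentclass[10pt]{amsart}

\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\modal}{{\bigcirc}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\sphere}[1]{\mathbf{S}^{#1}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\et}{\mathsf{et}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\isequiv}{\mathsf{isEquiv}}
\newcommand{\ismequiv}{\mathsf{isEquiv}_{\modal}}
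\newcommand{\isetale}{\mathsf{isEtale}}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}
\newcommand{\define}[1]{\textbf{#1}}

\title{A short proof of modal descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For a modality $\modal$ in homotopy type theory, Cherubini and Rijke proved that the $\modal$-\'etale maps into a type $X$ correspond to the modal types over $\modal X$, and that the $\modal$-equivalences and the $\modal$-\'etale maps form an orthogonal factorization system. We read off both theorems from the contractibility of a single type, which follows from the elimination principle of $\modal$ by currying. The argument uses no connected maps, no stable factorization system and no commuting cubes. We then deduce their description of the \'etale maps of the $n$-truncation by a short induction on $n$.
\end{abstract}

\maketitle

\section{Introduction}

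In 1985 Cassidy, H\'ebert and Kelly studied when a reflective subcategory induces a factorization system whose factorizations are computed by one pullback \cite{CHK}. The modalities of homotopy type theory \cite[Section 7.7]{UFP}, \cite{RSS} are internal reflections, and Cherubini and Rijke showed in \cite{CR} that they always induce such a system. Its left class consists of the maps inverted by the modality $\modal$, and its right class consists of the $\modal$-\'etale maps. They also classified the right class: by their \emph{modal descent theorem}, pullback along the unit $\eta:X\to\modal X$ identifies modal types over $\modal X$ with $\modal$-\'etale maps into $X$. Both results go back to Rijke's thesis \cite{Rijke}, and \cite{CR} attributes a cohesive version of descent to Schreiber \cite{Schreiber}.

The proofs in \cite{CR} are built on another factorization system, that of $\modal$-connected and $\modal$-modal maps. Stability of the connected maps is used to show that $\modal$ preserves certain pullbacks \cite[Proposition 5.1]{CR}. A cube then shows that \'etale maps are stable under base change \cite[Corollary 5.2]{CR}, so that the descent map is well defined, and uniqueness of connected/modal factorizations shows that it is invertible. The factorization theorem has a separate proof, with a second cube. Myers \cite{Myers} extends the first step to $\modal$-cartesian squares by the same method. Christensen and Rijke give a short argument for orthogonality \cite[Proposition 1.1]{ChR}, and refer to \cite{CR} for the factorization system.

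In this article we replace these steps by one calculation. Proposition \ref{prp:main} says that every map into $X$ factors in a unique way as a $\modal$-equivalence followed by the pullback of a \emph{specified} modal type over $\modal X$. Asking when the first factor is an equivalence gives modal descent (Theorem \ref{thm:descent}), including the fact that the descent map is well defined. Descent in turn identifies the contractible type of Proposition \ref{prp:main} with the type of all factorizations into a $\modal$-equivalence and a $\modal$-\'etale map, and this gives the factorization system (Theorem \ref{thm:ofs}). Both theorems are proved for an arbitrary modality.

The calculation starts from Lemma \ref{lem:curry}, whose statement is known. In categorical terms it is the semi-left-exactness of \cite{CHK}, and it occurs within the proof of \cite[Proposition 5.1]{CR}. Cherubini \cite[Section 2.3]{Cherubini} states it as a formula for $\modal$ of a $\Sigma$-type, varying \cite[Lemma 1.24]{RSS}, and notes that it was central at the start of the work on \cite{CR}. We prove it from the definitions. Our contribution is the direct passage from this lemma to the two theorems.

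In Section \ref{sec:n} we also give a shorter proof of \cite[Theorem 3.10]{CR}, which describes the $n$-\'etale maps by orthogonality to $\unit\to\sphere{n+1}$. The original proof analyses $n$-connected covers and their pointed mapping spaces. We use the factorization system and an induction modelled on the proof of the truncated Whitehead theorem \cite[Section 8.8]{UFP}. The remaining topics of \cite{CR}, such as the axioms for reflective factorization systems and the applications to cohesion, are not revisited.

\section{Preliminaries}

We work in the type theory of \cite{UFP}, with a univalent universe $\UU$. A commuting square comes with an identification of its two composites, which we also regard as a homotopy. The pullback of $k:X\to N$ and $q:M\to N$ is
\[
  X\times_N M\defeq\sum_{x:X}\sum_{m:M}k(x)=q(m).
\]
A square given by $g:Y\to X$, $u:Y\to M$ and $H:k\circ g=q\circ u$ has the \define{gap map} $y\mapsto(g(y),u(y),H(y))$, and it is a \define{pullback square} if this map is an equivalence. Equivalently, the square induces equivalences on the fibers of two parallel sides.

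We put $\UU/X\defeq\sum_{Y:\UU}(Y\to X)$. For $g:Y\to X$ and $p:E\to X$, the type of maps over $X$ is
\[
  \Hom_X(g,p)\defeq\sum_{e:Y\to E}g=p\circ e,
\]
and we denote its elements by their underlying maps. By univalence, the identity type $(Y,g)=(E,p)$ is equivalent to $\sum_{e:\Hom_X(g,p)}\isequiv(e)$.

\begin{defn}
  A \define{modality} is given by a subuniverse $\UU_\modal$ of \define{modal} types, an operation $\modal:\UU\to\UU_\modal$, and maps $\eta:X\to\modal X$, such that the restriction map
  \begin{equation}\label{eq:elim}
    \Big(\prod_{t:\modal X}Q(t)\Big)\to\Big(\prod_{x:X}Q(\eta(x))\Big)
  \end{equation}
  is an equivalence for all $X:\UU$ and $Q:\modal X\to\UU_\modal$.
\end{defn}

This is the uniquely eliminating form of the definition used in \cite{CR}. We fix a modality from now on. A map $u:Y\to M$ is a \define{localization} if $M$ is modal and precomposition $Z^M\to Z^Y$ is an equivalence for every modal $Z$. Constant families in \eqref{eq:elim} show that each $\eta$ is a localization, that is, $\UU_\modal$ is a \define{reflective subuniverse}. In particular, for $g:Y\to X$ the type
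\begin{equation}\label{eq:ext}
  \sum_{q:\modal Y\to\modal X}\eta\circ g=q\circ\eta
\end{equation}
is contractible. Its center is the \define{naturality square}
\[
  \begin{tikzcd}
    Y \arrow[r,"\eta"] \arrow[d,swap,"g"] & \modal Y \arrow[d,"\modal g"] \\
    X \arrow[r,swap,"\eta"] & \modal X,
  \end{tikzcd}
\]
whose gap map we call $\gap_g$.

\begin{defn}
  The map $g$ is a \define{$\modal$-equivalence} if $\modal g$ is an equivalence, and it is \define{$\modal$-\'etale} if $\gap_g$ is an equivalence. These two propositions are denoted by $\ismequiv(g)$ and $\isetale(g)$. The subtype of $\UU/X$ formed by the $\modal$-\'etale maps is denoted by $\et/X$.
\end{defn}

We will need three elementary facts, all of which hold in every reflective subuniverse.

\begin{prp}\label{prp:basic}\leavevmode
  \begin{enumerate}
  \item The type $\Loc(Y)$ of pairs $(M,u)$, with $u:Y\to M$ a localization, is contractible with center $(\modal Y,\eta)$.
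  \item If $Z$ is modal, then so is $T\to Z$ for any $T:\UU$. A map between modal types has modal fibers.
  \item A map $A\to B$ is a $\modal$-equivalence exactly when it induces an equivalence $Z^B\to Z^A$ for every modal $Z$.
  \end{enumerate}
\end{prp}

Part (i) is \cite[Lemma 1.17]{RSS}. Part (ii) is among the closure properties of \cite[Section 1]{RSS}, which are listed in \cite[Section 2.1]{CORS}. Part (iii) is \cite[Lemma 2.9]{CORS}.

\section{Modal descent}

Fix a type $X$ and put $\UU_\modal/\modal X\defeq\sum_{M:\UU_\modal}(M\to\modal X)$. Pullback along the unit defines a map
\[
  \eta^\ast:\UU_\modal/\modal X\to\UU/X,
  \qquad
  \eta^\ast(M,q)\defeq(X\times_{\modal X}M,\ \pr_1),
\]
and we abbreviate its value to $\eta^\ast q$. At this point we make no claim that its values are $\modal$-\'etale.

\begin{lem}\label{lem:curry}
  For every $(M,q):\UU_\modal/\modal X$, the projection $\pr_2:X\times_{\modal X}M\to M$ is a localization.
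\end{lem}

\begin{proof}
  Put $P(t)\defeq\sum_{m:M}t=q(m)$, so that $X\times_{\modal X}M\equiv\sum_{x:X}P(\eta(x))$. For modal $Z$, precomposition with $\pr_2$ is the composite
  \[
    Z^M\to\prod_{t:\modal X}Z^{P(t)}\to\prod_{x:X}Z^{P(\eta(x))}\to Z^{X\times_{\modal X}M}.
  \]
  The first map sends $\varphi$ to $t\mapsto((m,r)\mapsto\varphi(m))$, and is an equivalence by path induction on $r$. The second is \eqref{eq:elim} for the family $Z^{P(t)}$, which is modal by Proposition \ref{prp:basic} (ii). The third is uncurrying.
\end{proof}

\begin{prp}\label{prp:main}
  For every map $g:Y\to X$, the type
  \[
    F(g)\defeq\sum_{(M,q):\UU_\modal/\modal X}\ \sum_{e:\Hom_X(g,\eta^\ast q)}\ismequiv(e)
  \]
  is contractible, with center $(\modal Y,\modal g,\gap_g)$.
\end{prp}

\begin{proof}
  A map $Y\to X\times_{\modal X}M$ is a triple consisting of $g':Y\to X$, $u:Y\to M$ and $H:\eta\circ g'=q\circ u$. For a map over $X$ we are also given an identification $g=g'$, which we contract together with $g'$. So taking gap maps is an equivalence
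  \[
    \Big(\sum_{u:Y\to M}\eta\circ g=q\circ u\Big)\simeq\Hom_X(g,\eta^\ast q).
  \]
  If $e$ is the gap map of $(u,H)$, then $u\equiv\pr_2\circ e$. For modal $Z$, precomposition with $u$ therefore factors as $Z^M\to Z^{X\times_{\modal X}M}\to Z^Y$, where the first map is an equivalence by Lemma \ref{lem:curry}. By Proposition \ref{prp:basic} (iii), $e$ is a $\modal$-equivalence if and only if $u$ is a localization. Both conditions are propositions, so reordering the sums gives
  \[
    F(g)\simeq\sum_{(M,u):\Loc(Y)}\ \sum_{q:M\to\modal X}\eta\circ g=q\circ u.
  \]
  Contracting $\Loc(Y)$ onto $(\modal Y,\eta)$ leaves the type \eqref{eq:ext}, which contracts onto the naturality square.
\end{proof}

The following is \cite[Theorem 5.4]{CR}.

\begin{thm}[Modal descent]\label{thm:descent}
  The fiber of $\eta^\ast$ at any map $g:Y\to X$ is equivalent to the proposition $\isetale(g)$. Consequently $\eta^\ast$ takes values in $\modal$-\'etale maps, and it is an equivalence
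  \[
    \Big(\sum_{M:\UU_\modal}M\to\modal X\Big)\simeq\et/X.
  \]
\end{thm}

\begin{proof}
  We have
  \begin{align*}
    \fib_{\eta^\ast}(Y,g)
    &\simeq\sum_{(M,q)}\ \sum_{e:\Hom_X(g,\eta^\ast q)}\isequiv(e)\\
    &\simeq\sum_{(M,q,e):F(g)}\isequiv(e)\\
    &\simeq\isequiv(\gap_g).
  \end{align*}
  The first step is univalence, the second holds because equivalences are $\modal$-equivalences, and the third is Proposition \ref{prp:main}. The last type is $\isetale(g)$ by definition. The second claim follows, since every map is equivalent over its codomain to the projection from the sum of its fibers.
\end{proof}

\begin{rmk}
  The domain of a map into $\modal X$ is modal if and only if its fibers are. One direction is Proposition \ref{prp:basic} (ii), and the other holds because modal types are closed under $\Sigma$ \cite[Theorem 1.32]{RSS}. So the theorem also says that the $\modal$-\'etale maps into $X$ correspond to the maps into $\modal X$ with modal fibers.
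\end{rmk}

Stability under base change, which \cite{CR} establishes in preparation for descent, is now a consequence.

\begin{cor}
  The $\modal$-\'etale maps are exactly the base changes of maps between modal types. In particular they are stable under base change.
\end{cor}

\begin{proof}
  A $\modal$-\'etale map $g$ is a base change of $\modal g$. Conversely, let $q:M\to N$ be a map between modal types. Any map $X\to N$ has the form $k\circ\eta$. The base change of $q$ along $k$ is a map into $\modal X$ with modal fibers, so its further base change along $\eta$ is $\modal$-\'etale.
\end{proof}

\begin{rmk}
  In the proof of Theorem \ref{thm:descent}, a nonconstant family was used in \eqref{eq:elim} only once, in Lemma \ref{lem:curry}. This cannot be avoided. Suppose the theorem holds for a reflective subuniverse, and for $t:\unit\to\modal X$ let $g:D\to X$ be $\eta^\ast t$, so that $D\simeq\fib_\eta(t)$. Then $g$ is \'etale, hence $\eta^\ast(\modal g)=\eta^\ast t$, and hence $\modal D\simeq\unit$. A reflective subuniverse in which all fibers of units have contractible localization is a modality \cite[Theorem 1.32]{RSS}.
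\end{rmk}

\section{The reflective factorization system}

A map $i:A\to B$ is \define{left orthogonal} to $p:E\to X$, and $p$ is \define{right orthogonal} to $i$, if
\begin{equation}\label{eq:orth}
  \begin{tikzcd}
    E^B \arrow[r] \arrow[d] & E^A \arrow[d] \\
    X^B \arrow[r] & X^A
  \end{tikzcd}
\end{equation}
is a pullback square. In \cite{RSS} an orthogonal factorization system is defined by properties (i) and (ii) below, and (iii) is derived from them. The definition in \cite{CR} asks for (i), (iii) and the existence of factorizations. We check all three properties directly, which proves \cite[Theorem 7.2]{CR} under either definition.

\begin{thm}\label{thm:ofs}
  The $\modal$-equivalences and the $\modal$-\'etale maps form an orthogonal factorization system:
  \begin{enumerate}
  \item Each of the two classes includes the equivalences and is closed under composition.
  \item For every $g:Y\to X$, the type of factorizations of $g$ as a $\modal$-equivalence followed by a $\modal$-\'etale map is contractible.
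  \item Every $\modal$-equivalence is left orthogonal to every $\modal$-\'etale map.
  \end{enumerate}
\end{thm}

\begin{proof}
  (i) Since \eqref{eq:ext} is contractible, the naturality square of an identity is an identity square, and that of a composite is the pasting of those of its factors. The claim follows from univalence and the pasting lemma for pullbacks.

  (ii) The type of factorizations is
  \[
    \sum_{(E,p):\et/X}\ \sum_{e:\Hom_X(g,p)}\ismequiv(e).
  \]
  Reindexing along the equivalence of Theorem \ref{thm:descent} turns it into $F(g)$.

  (iii) Let $i:A\to B$ be a $\modal$-equivalence and let $p$ be $\modal$-\'etale. We may take $p$ to be the projection $\sum_{x:X}P(\eta(x))\to X$, where $P\defeq\fib_{\modal p}$ is a family of modal types. On the fibers over $h:B\to X$, the square \eqref{eq:orth} induces restriction along $i$ of sections of $P\circ\eta\circ h$. This family equals $Q\circ\eta$ for $Q\defeq P\circ\modal h$, so the induced map is the second map in
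  \[
    \prod_{t:\modal B}Q(t)\to\prod_{b:B}Q(\eta(b))\to\prod_{a:A}Q(\eta(i(a))).
  \]
  Both $\eta$ and $\eta\circ i$ are localizations, the latter by Proposition \ref{prp:basic} (iii), and every localization satisfies \eqref{eq:elim} by Proposition \ref{prp:basic} (i). So the first map and the composite are equivalences, and hence so is the second map.
\end{proof}

\section{\texorpdfstring{$n$}{n}-\'etale maps}\label{sec:n}

When $\modal$ is the $n$-truncation we speak of $n$-equivalences and $n$-\'etale maps. For $e:A\to B$ and $a:A$, the induced maps on iterated loop spaces are given by $\Omega^0(e,a)\defeq e$ and $\Omega^{k+1}(e,a)\defeq\Omega^k(\ap_e,\refl_a)$.

We use four standard facts. A surjective embedding is an equivalence \cite[Theorem 4.6.3]{UFP}. The canonical map
\begin{equation}\label{eq:paths}
  \trunc{n-1}{a=a'}\to(|a|_n=|a'|_n)
\end{equation}
is an equivalence \cite[Theorem 7.3.12]{UFP}. The sphere $\sphere{n+1}$ is $n$-connected \cite[Corollary 8.2.2]{UFP}. Finally, the type of pointed maps $\sphere{k}\to(A,a)$ is naturally equivalent to $\Omega^k(A,a)$, by the universal property of spheres \cite[Section 6.5]{UFP}.

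\begin{lem}\label{lem:whitehead}
  Let $n\geq-1$, and let $e:A\to B$ be an $n$-equivalence such that $\Omega^{n+1}(e,a)$ is an equivalence for every $a:A$. Then $e$ is an equivalence.
\end{lem}

\begin{proof}
  We use induction on $n$. For $n=-1$ the hypotheses give maps $B\to\trunc{-1}{A}\to\isequiv(e)$. So the fiber of $e$ at any $b:B$ is contractible.

  Let $n\geq0$. Given $b:B$, there is $t:\trunc{n}{A}$ with $\trunc{n}{e}(t)=|b|_n$. To show that $\fib_e(b)$ is merely inhabited we may assume that $t\equiv|a|_n$. Then \eqref{eq:paths} gives an element of $\trunc{n-1}{e(a)=b}$, which suffices because $n-1\geq-1$. Thus $e$ is surjective.

  For $a,a':A$, the square
  \[
    \begin{tikzcd}[column sep=huge]
      \trunc{n-1}{a=a'} \arrow[r,"{\trunc{n-1}{\ap_e}}"] \arrow[d,swap,"\simeq"] & \trunc{n-1}{e(a)=e(a')} \arrow[d,"\simeq"] \\
      (\lvert a\rvert_n=\lvert a'\rvert_n) \arrow[r,swap,"{\ap_{\trunc{n}{e}}}"] & (\lvert e(a)\rvert_n=\lvert e(a')\rvert_n)
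    \end{tikzcd}
  \]
  commutes, by truncation induction followed by path induction. Its bottom map is an equivalence, so $\ap_e$ is an $(n-1)$-equivalence. Moreover $\Omega^n(\ap_e,r)$ is an equivalence for every $r:a=a'$, since path induction reduces this to the hypothesis on $\Omega^{n+1}(e,a)$. By the inductive hypothesis $\ap_e$ is an equivalence. Thus $e$ is also an embedding.
\end{proof}

\begin{thm}\label{thm:n}
  Let $n\geq-1$. The $n$-\'etale maps are exactly the maps that are right orthogonal to the base point $j:\unit\to\sphere{n+1}$.
\end{thm}

\begin{proof}
  Since $\sphere{n+1}$ is $n$-connected, $j$ is an $n$-equivalence. So every $n$-\'etale map is right orthogonal to $j$ by Theorem \ref{thm:ofs}.

  Conversely, let $f:A\to B$ be right orthogonal to $j$. Write $f=p\circ e$ with $e$ an $n$-equivalence and $p$ an $n$-\'etale map, and consider the diagram
  \[
    \begin{tikzcd}
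      A^{\sphere{n+1}} \arrow[r] \arrow[d] & E^{\sphere{n+1}} \arrow[r] \arrow[d] & B^{\sphere{n+1}} \arrow[d] \\
      A \arrow[r,swap,"e"] & E \arrow[r,swap,"p"] & B
    \end{tikzcd}
  \]
  whose vertical maps evaluate at the base point. The rectangle is a pullback by assumption and the right square is one by the first paragraph, so the left square is a pullback too. On the fibers over $a:A$ it induces $\Omega^{n+1}(e,a)$, which is therefore an equivalence. By Lemma \ref{lem:whitehead} the map $e$ is an equivalence, and so $f$ is $n$-\'etale.
\end{proof}

At the end of \cite[Section 3]{CR} it is asked whether there is a similar description for nullification at any pointed type $S$. The first half of the proof above still applies. The literal analogue of the second half is false, as one sees from a familiar example in the theory of cellular and acyclic spaces (see \cite{Farjoun} for that theory, and \cite{Gutierrez} for a stable form of the example).

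\begin{eg}
  Let $\modal$ be nullification at $S\defeq K(\bZ/2,1)$, so that $Z$ is modal when the constants map $Z\to Z^S$ is an equivalence. Let $T\defeq K(\bZ/4,1)$, and let $e:S\to T$ be induced by the inclusion of groups. Pointed maps between such types are the same as group homomorphisms \cite[Theorem 5.1]{BvDR}, and every homomorphism $\bZ/2\to\bZ/4$ factors uniquely through the inclusion. So $e$ induces an equivalence on pointed maps out of $S$, at the base point of its domain and hence, by connectedness, at every point. Thus $e$ is right orthogonal to $\unit\to S$.

  The quotient $\bZ/4\to\bZ/2$ presents $T$ as $\sum_{s:S}R(s)$, with each $R(s)$ merely equivalent to $S$. For modal $Z$, constant maps therefore give equivalences $Z\simeq Z^S\simeq\prod_{s:S}Z^{R(s)}\simeq Z^T$. Hence $\modal S$ and $\modal T$ are contractible. If $e$ were $\modal$-\'etale, it would be a base change of the equivalence $\modal e$. This is impossible, because $e$ is not surjective on fundamental groups.
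\end{eg}

\section{Conclusion}

Modal descent and the reflective factorization system are two descriptions of the contractible type $F(g)$. The whole type is the type of factorizations of $g$, and the subtype on which the first factor is invertible is the type of ways to descend $g$ to $\modal X$. For nullification at a pointed type $S$, the proof of Theorem \ref{thm:n} shows that orthogonality to $\unit\to S$ detects the \'etale maps exactly when every $\modal$-equivalence right orthogonal to $\unit\to S$ is an equivalence. We do not know a simple description of the types $S$ with this property.

\begin{thebibliography}{99}

\bibitem{BvDR}
U.~Buchholtz, F.~van Doorn and E.~Rijke, \emph{Higher groups in homotopy type theory}, Proceedings of LICS 2018.

\bibitem{CHK}
C.~Cassidy, M.~H\'ebert and G.~M.~Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 287--329.

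\bibitem{Cherubini}
F.~Cherubini, \emph{Synthetic $G$-jet-structures in modal homotopy type theory}, arXiv:1806.05966.

\bibitem{CR}
F.~Cherubini and E.~Rijke, \emph{Modal descent}, Math. Structures Comput. Sci. \textbf{31} (2021), arXiv:2003.09713.

\bibitem{CORS}
J.~D.~Christensen, M.~Opie, E.~Rijke and L.~Scoccola, \emph{Localization in homotopy type theory}, Higher Structures \textbf{4} (2020), arXiv:1807.04155.

\bibitem{ChR}
J.~D.~Christensen and E.~Rijke, \emph{Characterizations of modalities and lex modalities}, arXiv:2008.03538.

\bibitem{Farjoun}
E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Mathematics 1622, Springer, 1996.

\bibitem{Gutierrez}
J.~J.~Guti\'errez, \emph{Cellularization of structures in stable homotopy categories}, arXiv:1105.1997.

\bibitem{Myers}
D.~J.~Myers, \emph{Good fibrations through the modal prism}, arXiv:1908.08034.

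\bibitem{Rijke}
E.~Rijke, \emph{Classifying types}, PhD thesis, Carnegie Mellon University, 2018, arXiv:1906.09435.

\bibitem{RSS}
E.~Rijke, M.~Shulman and B.~Spitters, \emph{Modalities in homotopy type theory}, Log. Methods Comput. Sci. \textbf{16} (2020), no.~1, 2:1--2:79.

\bibitem{Schreiber}
U.~Schreiber, \emph{Differential cohomology in a cohesive $\infty$-topos}, arXiv:1310.7930 and later revisions.

\bibitem{UFP}
The Univalent Foundations Program, \emph{Homotopy type theory: univalent foundations of mathematics}, Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
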